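\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}
\newcommand{\rb}{\bar\rho}\newcommand{\cyc}{\mathrm{cyc}}
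\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Fr}{Frob}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Fine Selmer groups at almost all primes]{On the vanishing of fine Selmer groups of automorphic Galois representations at almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fine Selmer groups of regular, essentially self-dual automorphic Galois representations of arbitrary dimension. For all sufficiently negative Tate twists, we show that the fine Selmer group over the cyclotomic $\Z_p$-extension of an abelian field is zero at all but finitely many primes of large residual image and minimal ramification. This gives the $\mu=0$ conjecture and an integral form of Jannsen's conjecture at these primes. For symmetric powers of non-CM newforms the residual hypotheses hold at almost all primes.
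\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $F_\cyc$ be the cyclotomic $\Z_p$-extension of a number field $F$. Iwasawa conjectured that the $p$-ranks of the class groups in this tower are bounded, that is, that $\mu=0$. Ferrero and Washington \cite{FW} proved this for abelian $F$. Coates and Sujatha \cite{CS} found that the counterpart of the class group for an elliptic curve is the fine Selmer group. One now expects the dual fine Selmer group of every $p$-adic Galois representation $\rho$ to be a torsion Iwasawa module with invariant $\mu^{\rm fn}(\rho)=0$.

Deo, Ray and Sujatha \cite{DRS} showed that this follows from the vanishing of one finite group, $H^2(G_{F,\Sigma},\rb^*)$, where $\rho^*=\rho^\vee(1)$. This raises a question: in which compatible systems does that group vanish for all but finitely many primes? Their examples are those in which $\rho^*$ is a totally odd Artin representation or the adjoint of a modular form. In the second case the vanishing is the unobstructedness of a deformation problem \cite{Wes}.

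For a motive $\rho$ of large weight a positive answer is predicted. Jannsen \cite{Jan} conjectured that $H^2(G_{F,\Sigma},\rho^*)$ is finite, and the Bloch--Kato conjectures imply that it is zero for almost all $p$. For Tate motives this follows from the finiteness of even $K$-groups \cite{Qui,Bor,Sou}. For a modular form and a fixed $p$, Kato's theorem \cite{Kato} gives finiteness outside a finite set of twists, but it does not control a given non-critical twist. Automorphy lifting controls adjoint representations in weights $0$ and $-2$ \cite{DFG,NT23,AHTW}. In another direction, Geng and Zhai \cite{GZ} proved $\mu^{\rm fn}=0$ at almost all primes for elliptic curves over $\Q$ by estimating modular symbols; see also \cite{PT}. That method is specific to weight two forms on $\GL_2$.

In this article we answer the question in arbitrary dimension. Let $\rho$ run through the compatible system of a regular algebraic, essentially self-dual cusp form on $\GL_m(\A_\Q)$. Suppose that its weight is at least $\max(m,3)$ and that $0$ is not a Hodge--Tate weight. Both conditions hold for all sufficiently negative Tate twists of any such system. Theorem \ref{main} states that, for $F$ abelian,
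\[
H^2(G_{F,\Sigma},\rho^*)=0\qquad\text{and}\qquad \mathcal R_{p^\infty}(\mathbf A(\rho)/F_\cyc)=0
\]
at all but finitely many primes where $\rb$ has large image and $\rho$ is minimally ramified. Theorem \ref{sym} removes the residual hypotheses for all symmetric powers of non-CM newforms. For instance, if $E/\Q$ has no CM, $a\ge1$ and $i\ge2$, then $H^2(G_{F,\Sigma},\Sym^aT_pE(i))=0$ for almost all $p$.

We do not prove the $\mu=0$ conjecture at every prime. Our theorem leaves out finitely many primes for each twist, and it says nothing about the central twist.

The proof is a version of Herbrand's theorem for $\GL_{m+2}$. If $w$ is the weight of $\rho$ and $\omega$ is the mod $p$ cyclotomic character, a non-zero class in the fine Selmer group of $\rb$ gives a non-split representation with constituents $\omega^{-w},\rb,1$. We show that this forces a congruence between $\omega^{-w}\oplus\rb\oplus1$ and a cusp form whose weight and level do not depend on $p$. There are only finitely many such cusp forms, so $p$ is bounded. Congruences of this kind are conjectured at critical values in \cite{BD}.

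The passage from a reducible residual representation to automorphic forms, by connectedness and by patching at points of characteristic $p$, is due to Skinner and Wiles \cite{SW}. It was developed in \cite{Tho15,ANT,Pan}; see \cite{DT} for recent work in rank two. The higher rank theorems of \cite{Tho15,ANT} require each residual constituent to be conjugate self-dual, which fails here. We therefore prove the lifting theorem that we need, using Taylor's Ihara avoidance \cite{Tay} and patching along an ultrafilter \cite{Sch}. Two further ingredients enter. Many auxiliary primes of Ramakrishna's type \cite{Ram}, taken in both directions, make every reducible locus small. A parity argument raises the level of an endoscopic form without Ihara's lemma. The latter combines the degeneracy maps of \cite{Rib84} with the self-duality of patched modules, which was exploited by Manning \cite{Man}. A different approach to raising the level of endoscopic forms is in \cite{Tho14}.

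Section \ref{s2} fixes notation. Section \ref{s3} states the main theorem and reduces it to a statement at one prime. Section \ref{s4} deforms a Selmer class, and Section \ref{s5} constructs patched Hecke algebras. The lifting theorem is proved in Section \ref{s6} and level raising in Section \ref{s7}. Section \ref{s8} completes the proof, and Section \ref{s9} treats symmetric powers.

\section{Preliminaries}\label{s2}

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. We enlarge $\cO$ whenever convenient. The cyclotomic character $\chi$ has weight $-2$, Hodge--Tate weight $-1$ and reduction $\omega$. Frobenius elements are arithmetic, and $q_v$ is the norm of a place $v$. We write $X^*=X^\vee(1)$ and $h^i=\dim H^i$.

Let $\Sigma$ be a finite set of places containing those above $p$ and $\infty$. For a $G_{F,\Sigma}$-module $X$, put
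\[
\Sh^1(F,X)=\ker\Big(H^1(G_{F,\Sigma},X)\to\bigoplus_{v\in\Sigma}H^1(F_v,X)\Big).
\]
For $\rho:G_{F,\Sigma}\to\GL_m(\cO)$ let $\mathbf A(\rho)=\rho\otimes\Q_p/\Z_p$. The \emph{fine Selmer group} $\mathcal R_{p^\infty}(\mathbf A(\rho)/F_\cyc)$ is the direct limit of $\Sh^1(\,\cdot\,,\mathbf A(\rho))$ over the layers of $F_\cyc/F$. The $\mu$-invariant of its Pontryagin dual is $\mu^{\rm fn}(\rho)$.

Fix a regular algebraic, essentially self-dual, cuspidal automorphic representation $\pi$ of $\GL_m(\A_\Q)$ with $m\ge2$. Let $S$ be its set of ramified primes. It has a compatible system $(\rho_\lambda)$, indexed by the primes $\lambda\mid p$ of a number field, with the following properties \cite[Theorem 2.1.1]{BLGGT}.
\begin{itemize}
\item There is an integer $w$, the \emph{weight}, such that $\rho_\lambda^\vee$ is the twist of $\rho_\lambda(w)$ by a fixed Dirichlet character.
\item The Hodge--Tate weights are distinct, independent of $\lambda$, and symmetric about $w/2$. If $p\notin S$ then $\rho_\lambda$ is crystalline at $p$.
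\item At $\ell\ne p$ the Frobenius-semisimple Weil--Deligne representation is independent of $\lambda$ and pure of weight $w$.
\end{itemize}
We write $\rho$ for a stable lattice in $\rho_\lambda$ and $\rb$ for its reduction. A set of places also denotes the set of places above it in any extension.

\begin{definition}\label{good}
A prime $\lambda\mid p$ with $p\notin S$ is \emph{good} for an abelian field $F$ if the following hold.
\begin{enumerate}[(G1)]
\item The group $\rb(G_{F(\zeta_p)})$ is perfect and is generated by elements of order $p$. In a suitable basis, $(\rb,\omega)(G_F)$ contains $(b^{-w}\Sym^{m-1}g,\,b^2)$ for all $b\in\F_p^\times$ and $g\in\SL_2(\F_p)$.
\item At each $\ell\in S$, the unipotent monodromy has the same Jordan type in $\rho$ and in $\rb$.
\end{enumerate}
\end{definition}

\section{A criterion for the vanishing of the fine Selmer group}\label{s3}

\begin{theorem}\label{main}
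Suppose that $w\ge\max(m,3)$ and that $0$ is not a Hodge--Tate weight of $(\rho_\lambda)$. Let $F$ be an abelian number field and $\Sigma=S\cup\{p,\infty\}$. For all but finitely many $\lambda$ that are good for $F$, the following assertions hold.
\begin{enumerate}[(a)]
\item $H^2(G_{F,\Sigma},\rb^*)=0$ and $H^2(G_{F,\Sigma},\rho^*)=0$.
\item $\mathcal R_{p^\infty}(\mathbf A(\rho)/F_\cyc)=0$. In particular $\mu^{\rm fn}(\rho)=0$.
\item The weak Leopoldt conjecture holds for $\rho^*$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) follow from (a), as in \cite[\S3]{DRS}. Indeed, $G_{F,\Sigma}$ has $p$-cohomological dimension at most $2$. By Nakayama's lemma, $H^2(G_{F,\Sigma},\rb^*)=0$ implies that $H^2(G_{F,\Sigma},\rho^*)$ and the second Iwasawa cohomology group of $\rho^*$ vanish. The dual fine Selmer group embeds in the latter by Poitou--Tate duality.

To prove (a) we may enlarge $F$ to a fixed cyclotomic field. Condition (G1) persists in abelian extensions unramified at $p$, because $F(\zeta_p)$ is the maximal abelian subextension of $F(\rb,\zeta_p)/F$. We therefore assume from now on that:
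\begin{itemize}
\item $F/F^+$ is unramified at all finite places, $4\mid[F^+:\Q]$, and $\rho_\lambda^\vee\simeq\rho_\lambda(w)$ on $G_F$;
\item $F$ contains an imaginary quadratic field $K_0$ in which all primes of $S$ split;
\item $F$ has an everywhere unramified algebraic Hecke character $\theta$ with $\theta\theta^c=\chi$.
\end{itemize}
For the last point, restrict to a large $F$ a character of $K_0$ whose conductor is a split prime. Put
\[
n=m+2,\qquad \psi=\omega^{-w},\qquad \bar r_0=\psi\oplus\rb\oplus1 .
\]
Let $\mathbf h$ consist of $0$, $w$ and the Hodge--Tate weights of $\rho$. These are $n$ distinct integers.

\begin{lemma}\label{large}
All but finitely many good $\lambda$ have the following properties.
\begin{enumerate}[(P1)]
\item $p$ is unramified in $F$ and exceeds any prescribed bound depending on $\mathbf h$.
\item For $v\in S$ the modules $\rb$, $\rb^*$, $\ad\rb(1)$, $\psi$ and $\psi^*$ have no $G_{F_v}$-invariants. For $v\mid p$ we have $H^0(F_v,\rb)=0$.
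\item $H^2(G_{F,\Sigma},\psi^*)=0$.
\item No regular algebraic polarizable cusp form on $\GL_n(\A_F)$, unramified outside $S$, has a Galois representation with Hodge--Tate weights $\mathbf h$ and semisimplified reduction $\bar r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $v\in S$ the Frobenius eigenvalues on $\rho$ have weights at least $w-(m-1)>0$. Those on the kernel of monodromy in $\ad\rho(1)$ have weights at most $-2$, and by (G2) this kernel commutes with reduction. So all the eigenvalues relevant to (P2) lie in a fixed finite set of algebraic numbers different from $1$. The assertion at $p$ follows from Fontaine--Laffaille theory, as $0$ is not a Hodge--Tate weight.

The group in (P3) is a quotient of $K_{2w}(\cO_F[1/Sp])\otimes\F$ \cite{Sou,DF}. This equals $K_{2w}(\cO_F[1/S])\otimes\F$, and $K_{2w}(\cO_F[1/S])$ is finite \cite{Qui,Bor}.

Reduction preserves Swan conductors, so a form as in (P4) has bounded conductor. It therefore lies in a finite set independent of $\lambda$. Fix $v\notin S$. By the Jacquet--Shalika bound, $q_v^{-w}$ is not a root of the Frobenius polynomial at $v$ of any form in this set. A congruence with $\bar r_0$ makes it a root modulo a prime above $p$, which bounds $p$.
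\end{proof}

We use (P1) to place $\mathbf h$ in the Fontaine--Laffaille range, and to ensure that distinct powers of a primitive root with bounded exponents are distinct. By (P2) and Poitou--Tate duality, $H^2(G_{F,\Sigma},\rb^*)$ is dual to $\Sh^1(F,\rb)$. Theorem \ref{main} is thus a consequence of the following criterion.

\begin{theorem}\label{crit}
If $\lambda$ is good and satisfies \textup{(P1)--(P4)}, then $\Sh^1(F,\rb)=0$.
\end{theorem}

Until the end of Section \ref{s8} we fix such a $\lambda$ and suppose that $0\ne\kappa\in\Sh^1(F,\rb)$.

\section{Deformations of a Selmer class}\label{s4}

\subsection{Polarized representations}
Call a CM field $L\supset F$ \emph{admissible} if it is solvable and Galois over $F^+$, unramified at $p$, and linearly disjoint from $F(\rb,\zeta_p)$ over $F$. Then (G1) holds over $L$. We write $d=[L^+:\Q]$.

A representation $r$ of $G_L$ is \emph{polarized} if it carries a perfect symmetric pairing with $\langle r(\gamma)x,r(c\gamma c)y\rangle=\chi^{-w}(\gamma)\langle x,y\rangle$. Equivalently, it is a totally odd homomorphism from $G_{L^+}$ to the group $\mathcal G_n$ of \cite[\S2.1]{CHT}. The group $G_{L^+}$ acts on $\ad r$, with $c$ acting by minus the adjoint. The representation $\rho$ is polarized \cite{BC}. We polarize $\bar r_0$ by pairing $\psi$ with $1$.

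Three summands of $\ad\bar r_0$ will be needed. Let $\fg_+$ and $\fg_-$ be the inductions to $G_{L^+}$ of $\Hom(\rb,\psi)\simeq\rb$ and of $\Hom(\psi,\rb)$. Thus $\fg_+=\Hom(\rb,\psi)\oplus\Hom(1,\rb)$ as a $G_L$-module. Let $\xi=\Hom(1,\psi)$, which is a totally odd character of $G_{L^+}$.

\begin{lemma}
There is a polarized representation $\bar r_\kappa$ of $G_{F,\Sigma}$ which is uniserial with successive constituents $\psi,\rb,1$, and which is isomorphic to $\bar r_0$ locally at every place of $\Sigma$.
\end{lemma}

\begin{proof}
The stabilizer of the flag $\psi\subset\psi^\perp$ has unipotent radical a central extension of $\fg_+$ by $\xi$. By Shapiro's lemma, $\kappa$ is a locally trivial class in $H^1(G_{F^+,\Sigma},\fg_+)$.

The character $\xi^*$ is totally even, so (P3) and the Euler characteristic formula give $H^i(G_{F^+,\Sigma},\xi^*)=0$ for all $i$. By Poitou--Tate duality, $H^i(G_{F^+,\Sigma},\xi)\to\bigoplus_{v\in\Sigma}H^i(F_v^+,\xi)$ is bijective for $i=1,2$. The case $i=2$ shows that $\kappa$ lifts to the unipotent radical. The case $i=1$ lets us make the lift locally trivial. Twist $\bar r_0$ by this cocycle. The two adjacent extensions are $\kappa$ and its conjugate dual, so both are non-split.
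\end{proof}

Let $\fp\subset\ad\bar r_\kappa$ consist of the endomorphisms that kill $\psi$ and have image in $\psi^\perp$. Its graded pieces are $\ad\rb$, $\fg_+$ and $\xi$.

\subsection{Auxiliary places}
Auxiliary places of $L^+$ are split in $L$, and we identify each with a chosen place of $L$.

A place $v\notin\Sigma$ is a \emph{Ramakrishna place} if $q_v\not\equiv1 \pmod p$, the eigenvalues of $\bar r_0(\Fr_v)$ are distinct, and we are given two of them with $\bar a=q_v\bar b$, one from $\psi$ and one from $\rb$. It has \emph{type $+$} if $\bar a$ comes from $\psi$, and \emph{type $-$} otherwise. In a lift, let $a,b$ be the corresponding eigenvalues of a Frobenius element, let $e_a,e_b$ be their projectors, and put
\[
u_v=a-q_vb .
\]
The \emph{Ramakrishna condition} is that $u_v=0$ and
\begin{equation}\label{link}
\tau-1=e_a(\tau-1)e_b\qquad\text{for all }\tau\text{ in the inertia group at }v.
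\end{equation}

There are infinitely many places of each type that have degree one over $\Q$. To see this, let $\beta$ be a primitive root and $\epsilon=\pm1$. In (G1) take $b=\beta^{m-1}$ and $g=\diag(\beta^{2\epsilon-w},\beta^{w-2\epsilon})$, so that $q=\beta^{2(m-1)}$. Written as powers of $q$, the eigenvalues of $\rb$ have exponents in arithmetic progression from $-w+\epsilon$ to $-\epsilon$. For $\epsilon=1$ they are distinct and lie strictly between $-w$ and $0$. For $\epsilon=-1$ the step is $(w+2)/(m-1)>1$, so again they avoid $-w$ and $0$. Now apply Chebotarev's theorem.

A \emph{Taylor--Wiles element} is an element $\gamma\in G_{L(\mu_{p^\infty})}$ with a chosen simple eigenvalue $\alpha\ne1$ of $\rb(\gamma)$. Then $\alpha$ is a simple eigenvalue of $\bar r_0(\gamma)$, and $e_\gamma$ denotes its projector in any lift of $\bar r_0$, $\bar r_\kappa$ or $\rb$. The projectors $e_\gamma$ span $\ad\rb$. Indeed, the tensor product of a highest and a lowest weight vector generates $\Sym^{m-1}\otimes\Sym^{m-1}$ under $\SL_2(\F_p)$.

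Fix a non-principal ultrafilter on the positive integers; ``almost all $i$'' and limits refer to it. A \emph{Taylor--Wiles place} is a sequence $v=(v_i)$ of places with $q_{v_i}\to1$ in $\Z_p$, together with a simple eigenvalue $\alpha\ne1$ of $\rb(\Fr_{v_i})$. Let $Q$ be a finite set of these, and let $N$ be a finite set of Ramakrishna places. We always keep the places in $\Sigma$, $N$ and $Q_i$ distinct.

Let $G_i$ be the Galois group over $L^+$ of the maximal pro-$p$ extension of $L(\rb,\zeta_p)$ unramified outside $\Sigma\cup N\cup Q_i$. These groups have boundedly many generators, so they are quotients of one finitely generated free profinite group. Let $\Gamma=\Gamma_{L,Q}$ be the inverse limit of those finite quotients of the free group that factor through $G_i$ for almost all $i$. Let $\Gamma^0$ be the subgroup fixing $L$.

Sequences in $\prod G_i$ give all the elements of $\Gamma$. In particular $\Gamma$ has decomposition groups at $\Sigma\cup N$, and a Frobenius element and a commuting generator $\tau_v$ of inertia at each $v\in Q$. A representation of $\Gamma$ over a finite ring is the same as a family of representations of almost all $G_i$. So Selmer groups of finite $\Gamma$-modules, and Artinian truncations of deformation rings, agree with those of $G_i$ for almost all $i$. By Chebotarev's theorem, each Taylor--Wiles element of $\Gamma$ is the Frobenius of a new Taylor--Wiles place. The \emph{Taylor--Wiles condition} at $v\in Q$ is
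\begin{equation}\label{TW}
\tau_v=1+(z_v-1)e_v,\qquad\text{where } e_v=e_{\Fr_v},\quad z_v=\tr\tau_v-(\text{rank}-1).
\end{equation}

\subsection{Deformation rings}
All lifts are polarized, Fontaine--Laffaille at $p$, and satisfy \eqref{TW} at $Q$. They are unrestricted at $S$ unless we say otherwise. At $N$ they are either unramified or satisfy the Ramakrishna condition.

Write $\mathcal L_v$ for the local tangent spaces. The Greenberg--Wiles formula reads
\begin{equation}\label{GW}
h^1_{\mathcal L}(X)-h^1_{\mathcal L^\perp}(X^*)=h^0(X)-h^0(X^*)+\sum_v\big(\dim\mathcal L_v-h^0(L_v^+,X)\big).
\end{equation}
For the adjoint of a rank $n$ representation, the places above $p$ contribute $dn(n-1)/2$ and the infinite places contribute $-dn(n-1)/2$. A place of $N$ contributes $0$, a place of $Q$ contributes $1$, and $v\in S$ contributes $h^2(L_v^+,X)$. The conditions at $p$, $N$ and $Q$ have no obstructions in the limit. See \cite[\S2.4]{CHT}, and \cite[\S3.2]{LTXZZ} for inert places above $p$. At $v\in Q$, the space $\mathcal L_v^\perp$ consists of the unramified classes $\phi$ with $\langle e_v,\phi(\Fr_v)\rangle=0$.

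Consequently the lifting ring of $\bar r=\bar r_0$ or $\bar r_\kappa$ is a quotient of $\cO[[x_1,\dots,x_e]]$ by $e'$ elements. Here $e$ is the dimension of its tangent space, and
\begin{equation}\label{pres}
e'\le h^1_{\mathcal L^\perp}(\ad\bar r(1))+\sum_{v\in S}h^2(L_v^+,\ad\bar r),\qquad e-e'\ge n^2+|Q| .
\end{equation}

Let $X$ be $\ad\rb$ or $\fp$. We say that $Q$ \emph{detects} $X$ over $L$ if the functionals $\phi\mapsto\langle e_v,\phi(\Fr_v)\rangle$, for $v\in Q$, have no common non-zero kernel on $H^1(G_{L^+,\Sigma\cup N},X^*)$.

\begin{lemma}\label{detect}
Let $L\subset L'$ be admissible. There is a set $Q$ of places, split completely in $L'/F^+$, that detects $X$ over $L$.
\end{lemma}

\begin{proof}
By (G1), choose $z\in G_{L'}$ of pro-order prime to $p$ with $\rb(z)=\beta^{-w}$ and $\omega(z)=\beta^2$. Say that an eigenvector of $z$ has weight $i$ if its eigenvalue is $\beta^{-i}$. The pieces $\ad\rb,\fg_+,\xi$ have weights $0,w,2w$.

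The group $H=\Gal(L'(\bar r_\kappa,\mu_{p^\infty})/L')$ has a normal pro-$p$ subgroup whose Frattini quotient has weights in $\{0,w,2w\}$, and $z$ is central modulo this subgroup. All weights of $X^*$ are negative. Hence $H^0(H,X^*)=H^1(H,X^*)=0$. So a non-zero class $\phi$ remains non-zero on $\Omega=\ker(G_{L'}\to H)$.

We claim that the $e_\gamma$, for Taylor--Wiles elements $\gamma\in G_{L'}$, span $X$. Only $X=\fp$ needs proof. The span is stable under $z$ and surjects onto $\ad\rb$, so it contains the weight $0$ part. Since $z$ acts on $\rb$ by a non-trivial scalar, $\kappa$ and its conjugate are non-zero on $G_{L'(\rb,\zeta_p)}$. Thus the image of $\bar r_\kappa$ contains a unipotent element whose logarithm has both of its components in $\fg_+$ non-zero. Its brackets with the weight $0$ part meet each of the two irreducible $G_{L'}$-summands of $\fg_+$. Its brackets with $\fg_+$ give $\xi$. This proves the claim.

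Hence $\langle e_\gamma,\phi(h)\rangle\ne0$ for some $\gamma$ and some $h\in\Omega$. Then $\gamma$ or $h\gamma$ detects $\phi$. Repeat this finitely often.
\end{proof}

A \emph{point} of a complete Noetherian local $\cO$-algebra $A$ will mean a local homomorphism $A\to\F[[t]]$, after enlarging $\F$. If $Y\not\subset Z$ are non-empty closed subsets of $\Spec A/\varpi$, there is a point in $Y$ and not in $Z$. A point carrying a representation of $\Gamma^0$ is \emph{large} if the representation over $\F((t))$ is absolutely irreducible and $z_v\ne1$ for some $v\in Q$.

Since $H^0(F^+,\ad\bar r_\kappa)=0$, the deformations of $\bar r_\kappa$ to $\Gamma_{F,Q}$ that are unramified at $N$ have a universal ring $R_Q^\kappa$.

\begin{proposition}\label{target}
Suppose that $Q$ detects $\fp$ over $F$, and that $|Q|$ is large in terms of $N$. Then $R_Q^\kappa$ has a quotient domain $A_\kappa$ of dimension at least $|Q|+1$, with a large point at which $u_v=0$ for all $v\in N$.
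\end{proposition}

\begin{proof}
Let $A_\kappa$ be the quotient by any minimal prime. By \eqref{pres} it has dimension at least $|Q|+1$. So its closed subset $Y=\{\varpi=0,\ u_v=0\text{ for }v\in N\}$ has dimension at least $|Q|-|N|$. The locus where all $z_v=1$ is $\Spec R^\kappa_\emptyset$, whose dimension is fixed. It remains to show that the reducible points of $Y$ lie in a closed set of dimension less than $|Q|-|N|$.

As $\bar r_\kappa$ is uniserial and polarized, a reducible point has a stable line lifting $\psi$. The character on this line is Fontaine--Laffaille and unramified at $Q$. By class field theory its ratio to $\psi$ has finite order. This ratio takes values in $1+t\F[[t]]$, so it is trivial.

The deformations modulo $\varpi$ that have a stable line with character $\psi$, and satisfy $u_v=0$ for $v\in N$, form a closed subscheme. Its tangent space is contained in the image of $H^1_{\mathcal L}(\fp)$, where the local conditions on $\fp$ are the preimages of those on $\ad\bar r_\kappa$, including $du_v=0$.

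Apply \eqref{GW} to $\fp$. The dual Selmer group is zero because $Q$ detects $\fp$. The places of $Q$, $N$ and $S$ contribute $|Q|$, $-|N|$ and $0$, the last by (P2). Let $\nu\le m/2$ be the number of negative Hodge--Tate weights of $\rho$. As $\bar r_\kappa$ is split at $p$, the places above $p$ contribute $dm(m-1)/2+2d\nu$. The infinite places contribute $-dm(m-1)/2-dm$. Hence $h^1_{\mathcal L}(\fp)\le|Q|-|N|$.

Finally, $\diag(1,0,\dots,0,-1)$ is invariant in $\ad\bar r_\kappa/\fp$. Its coboundary is a non-zero class in $H^1_{\mathcal L}(\fp)$ that dies in $H^1(\ad\bar r_\kappa)$. So the tangent space has dimension at most $|Q|-|N|-1$.
\end{proof}

\section{Patched Hecke algebras}\label{s5}

\subsection{Automorphic forms}
Let $L$ be admissible, and suppose that all places above $p$ split in $L/L^+$. Let $G/L^+$ be the unitary group of the standard definite hermitian form of rank $n$. It is unramified at every finite place. We twist Galois representations by a power of $\theta$ so that the multiplier is $\chi^{-w}$, and we take the coefficient system that gives Hodge--Tate weights $\mathbf h$. We use two facts.

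\begin{enumerate}[(A1)]
\item An automorphic representation of $G$ has a base change $\Pi$ to $\GL_n(\A_L)$, which is an isobaric sum of conjugate self-dual discrete representations. It has a semisimple polarized Galois representation $r$ satisfying local-global compatibility \cite{Lab,BLGGT,BC}.
\end{enumerate}
Suppose that $r$ lifts $\bar r_0$. No two constituents of $\bar r_0$ differ by $\omega$, and the polarization exchanges $\psi$ and $1$. So $\Pi$ is either cuspidal, or a sum $\Pi_m\boxplus\Pi_2$ of cuspidal representations lifting $\rb$ and $\psi\oplus1$. In particular it is generic.
\begin{enumerate}[(A1)]\setcounter{enumi}{1}
\item Let $\Pi$ be of one of these two kinds, of weight $\mathbf h$, and unramified at the inert places. Then $\Pi$ is the base change of exactly one automorphic representation of $G$ that is spherical at the inert places, and this has multiplicity one.
\end{enumerate}
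This is the multiplicity formula; see \cite{Lab} for the cuspidal case, and \cite{CHL}, \cite[\S2]{Tho14} and \cite{KMSW} for the other. The sign in that formula is $+1$, for the following reason. At an inert place the parameter of $\Pi_2$ has the form $\eta\oplus\eta^{-1}$, so its element $-1$ is trivial in the component group. The $d$ infinite places all give the same sign, and $d$ is even.

Both kinds of $\Pi$ are preserved by admissible base change, since $\bar r_0$ and $\rb$ have no non-trivial self-twist and $\psi$ is not quadratic.

At a split place $v$, with uniformizer $\varpi_v$, let $K_1(v^a)\subset\GL_n(\cO_{L_v})$ be the group of matrices with last row $(0,\dots,0,1)$ modulo $v^a$. Let $K_0(v)$ be the group with last row $(0,\dots,0,*)$ modulo $v$. Let $U_v$ be the Hecke operator of $\eta_v=\diag(1,\dots,1,\varpi_v^{-1})$.

A generic representation with a $K_0(v)$-fixed vector is of one of two types; compare \cite[\S3.1]{CHT}. Normalize $U_v$ by a suitable unit. In the first type the representation is unramified, and $U_v$ has the characteristic polynomial of $r(\Fr_v)$. If $b$ is a simple root and $f$ is the spherical vector, then Macdonald's formula for the trace to spherical level gives
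\begin{equation}\label{mac}
\operatorname{Tr}(e_bf)=q_v^{n-1}\prod_{a\ne b}\frac{b-q_v^{-1}a}{b-a}\cdot f,
\end{equation}
where $a$ runs over the other roots. In the second type the monodromy has rank one and links two eigenvalues $b$ and $q_vb$. The fixed space is then a line, on which $U_v=b$.

We consider $\cO$-valued algebraic modular forms on $G$, localized at $\bar r_0$, of three levels. Each is hyperspecial where not specified.
\begin{enumerate}[(i)]
\item Level $K_1(v^{a_v})$ at each $v\in S$, for given integers $a_v$.
\item Level (i), together with $K_0(v)$ at one Ramakrishna place $v$, localized at $U_v=\bar b$.
\item Iwahori level at a set $R\supset S$ of split places where $\bar r_0$ is trivial and $q_v\equiv1\pmod p$, with a character $\zeta$ of order dividing $p$ of the diagonal tori.
\end{enumerate}
In case (iii) the set $R$ replaces $S\cup N$ in the definition of $\Gamma$.

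\subsection{Patching}
At each place of $Q_i$ take the subgroup of $K_0(v_i)$ with quotient the $p$-part of $\F_{q_{v_i}}^\times$, and localize at $U_{v_i}=\alpha$. Call the resulting module $M_i$, and let $\Delta_i$ be the product of these quotients.

The group $G(L^+)$ has no element of order $p$, so $M_i$ is free over $\cO[\Delta_i]$. Its coinvariants are the module $M_\emptyset$ with no auxiliary level. Indeed, the factor in \eqref{mac} is a unit, and the second local type cannot occur because $\alpha$ is simple; compare \cite[\S3.4]{CHT}.

The Hecke algebra $\T_i$ of $M_i$ is generated by the values of a pseudocharacter of the subgroup of $G_i$ fixing $L$. It therefore has boundedly many generators \cite{Che}. Put $\cS_Q=\cO[[z_v-1:v\in Q]]$, with augmentation ideal $\fa$. Take the ultraproducts of $M_i$ and of $\T_i$ modulo each open ideal of $\cS_Q$, and pass to the inverse limit. We obtain a finite free $\cS_Q$-module $M_Q$ with $M_Q/\fa=M_\emptyset$, and a finite $\cS_Q$-algebra $\T_Q$.

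By the Cayley--Hamilton theorem, $\T_Q$ acts on $M_Q$ with nilpotent kernel. So every component of $\T_Q$ has characteristic $0$ and dimension $|Q|+1$. Moreover, for $Q\subset Q'$, the equations $z_v=1$ for $v\in Q'\setminus Q$ cut out $\Spec\T_Q$ in $\Spec\T_{Q'}$ as a set. The ring $\T_Q$ is a quotient of the Noetherian ring $P_Q$ of pseudodeformations of $\bar r_0$ to $\Gamma^0$.

\begin{lemma}\label{dual}
At levels \textup{(i)} and \textup{(ii)}, $M_Q$ has a perfect $\cS_Q$-bilinear pairing for which $P_Q$ is self-adjoint.
\end{lemma}

\begin{proof}
Complex conjugation defines an automorphism $g\mapsto\bar g$ of $G$, which is transpose-inverse at split places. Let $\eta$ be the product of the $\eta_v^{a}$ over the places of level $v^a$. Conjugation by $\eta$ carries the level subgroup to its image under this automorphism. The contravariant form $(\ ,\ )$ on the coefficient lattice is perfect by (P1). Hence
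\[
\langle f,f'\rangle=\sum_x|\mathrm{Stab}(x)|^{-1}\big(f(x),f'(\bar x\eta)\big),
\]
summed over the finite double coset space, is a perfect pairing. The adjoint of the Hecke operator of $h$ is that of $\eta^{-1}\,{}^th\,\eta$. So the operators of diagonal matrices are self-adjoint, and the pairing is perfect on $M_i$. The pairing $\sum_{\delta\in\Delta_i}\langle f,\delta f'\rangle\delta^{-1}$ is perfect and $\cO[\Delta_i]$-bilinear. Pass to the limit.
\end{proof}

\subsection{Local conditions in the limit}\label{ident}
Suppose that an element $y$ of a group algebra vanishes in all the automorphic representations being patched. Then $\tr(\gamma y)=0$ in $\T_Q$ for every $\gamma$. So $y$ vanishes in the semisimple representation at each point of $\T_Q$. It also vanishes in any representation over a local $\T_Q$-algebra that has the given trace and absolutely irreducible reduction.

This applies to \eqref{TW}, and at level (ii) to \eqref{link}. It applies to the Fontaine--Laffaille condition too. That condition is stable under sums and subquotients, so it amounts to being killed by an ideal of the local group algebra.

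It also controls signs. Let $\dagger$ be the anti-involution $\gamma\mapsto\chi^{-w}(\gamma)c\gamma^{-1}c$ of $\cO[[G_L]]$, and let $e$ be an idempotent lifting the projector onto $\psi$. Then $e$ has rank one in each lift, so $e(y-y^\dagger)e^\dagger=0$ in every polarized lift and for every $y$. This identity fails for an absolutely irreducible representation with an alternating pairing on which $e\ne0$. Thus, at a point of $\T_Q$, a conjugate self-dual constituent whose reduction contains $\psi$ is polarized.

\section{Automorphy lifting in characteristic $p$}\label{s6}

Let $K=\F((t))$, and let $r_x$ be a polarized representation at a large point, with semisimplified reduction $\bar r_0$. Let $H\subset\Gamma$ be the subgroup fixing $L(\mu_{p^\infty})$, and put $H_1=\ker\rb|_H$.

\begin{lemma}\label{mono}
The group $r_x(H_1)$ is Zariski dense in $\GL_n$.
\end{lemma}

\begin{proof}
Some $z_v\in1+t\F[[t]]$ is not $1$, so it has infinite order. The Zariski closure therefore contains the torus $\{1+(s-1)e_v\}$ and its $\Gamma^0$-conjugates. Let $G_1$ be the connected group they generate.

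The space $V=\bar K^n$ is semisimple under $G_1$ and has no fixed vector. Each of the tori acts non-trivially on exactly one irreducible summand. So the summands are pairwise non-isomorphic, and $\Gamma^0$ permutes them transitively. By (G1), the subgroup fixing $L(\zeta_p)$ is generated by pro-$p$ groups. As $p>n$, it fixes each summand. If there were several summands, $r_x$ would thus have a self-twist by a non-trivial power of $\omega$. So would $\rb$, which is impossible because $\rb|_{G_{L(\zeta_p)}}$ is absolutely irreducible. Hence the conjugates of $e_v$ act irreducibly.

The Lie algebra $\mathfrak l$ of $G_1$ contains these conjugates. The torus grades it as $\mathfrak l_{-1}\oplus\mathfrak l_0\oplus\mathfrak l_1$. The subspace $e_vV+\mathfrak l_{-1}e_vV$ is $\mathfrak l$-stable, so $\mathfrak l_{-1}=\Hom(e_vV,(1-e_v)V)$. Dually, $\mathfrak l_1$ is the whole opposite block. These blocks and $e_v$ generate $\mathfrak{gl}_n$.
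\end{proof}

\begin{lemma}\label{detectK}
For every non-zero $\phi\in H^1(\Gamma,\ad r_x(1)\otimes K)$ there is a Taylor--Wiles element $\gamma$ with $\tr(e_\gamma\phi(\gamma))\ne0$.
\end{lemma}

\begin{proof}
Suppose not. On $H$ consider $\tilde r=(1+\varepsilon\phi)r_x$, where $\varepsilon^2=0$. Write its characteristic polynomials as $P_0+\varepsilon P_1$. Fix a Taylor--Wiles element $\gamma_0$. Our assumption says that $P_0$ and $P_1$ have a common root at every element of $\gamma_0H_1$.

Let $\tilde G$ be the identity component of the Zariski closure of $\tilde r(H_1)$ in $\mathfrak{gl}_n\rtimes\GL_n$. It surjects onto $\GL_n$ by Lemma \ref{mono}. The kernel is connected, since a connected reductive group has no non-trivial finite normal unipotent subgroup. So the generic characteristic polynomial $P_0$ remains irreducible over the function field of $\tilde r(\gamma_0)\tilde G$. As $\deg P_1<n$, we get $P_1=0$ on this coset.

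The $\bar K$-span of $\tilde G$ is therefore a subalgebra of $M_n(\bar K[\varepsilon])$ that surjects onto $M_n(\bar K)$ and does not contain $\varepsilon M_n(\bar K)$. Such a subalgebra is conjugate to $M_n(\bar K)$. After subtracting a coboundary, $\phi$ thus vanishes on a normal subgroup of $H$ that acts irreducibly. So $\phi|_H$ is a homomorphism to the scalars. It vanishes on $\gamma_0H_1$ by assumption, and $H/H_1$ is perfect, so $\phi|_H=0$. Then $\phi$ is inflated from $H^1(\Gal(L(\mu_{p^\infty})/L^+),\cdot\,)$ with coefficients in the scalars twisted by $\omega$. This group is zero because $\omega|_{G_L}\ne1$.
\end{proof}

Now take level (iii), with Hecke algebras $\T_Q^\zeta$. A representation of $\Gamma^0$ over a complete Noetherian local domain is \emph{automorphic} if its trace factors through $\T_Q^1$.

\begin{theorem}\label{lift}
Let $r$ be a polarized representation of $\Gamma^0$ over such a domain $A$, with semisimplified reduction $\bar r_0$. Suppose that $r$ is Fontaine--Laffaille, satisfies \eqref{TW}, and is unipotent on inertia at $R$. Let $x$ be a large point of $A$ such that $r_x$ is unramified with semisimple Frobenius at every place of $R$. If $r_x$ is automorphic, then so is $r$.
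\end{theorem}

\begin{proof}
Enlarging $Q$ affects neither the hypothesis nor the conclusion. Let $T$ be the union of $R$ and the places above $p$. By Lemma \ref{detectK} we may assume that the dual Selmer group of $\ad r_x\otimes K$ is zero, with no condition imposed at $T$. We enlarge $K$ to contain the Frobenius eigenvalues at $R$.

Let $\cO'$ be the completion of $\cO[[t]]$ at $(\varpi)$. It is a discrete valuation ring with residue field $K$. For a ring $B$ with the point $x$, let $\hat B$ be the completion of $B[[t]]$ at the kernel of $B[[t]]\to\F[[t]]$. It is flat over $B$. If $B$ is equidimensional, then so is $\hat B$, of the same dimension. We deform $r_x\otimes K$ over local $\cO'$-algebras with residue field $K$; see \cite[\S3.5]{BIP} for this formalism.

Take $\zeta$ either trivial or with $n$ distinct components at each place of $R$. Let $\mathcal R^\zeta$ be the $T$-framed deformation ring in which inertia at $R$ has the characteristic polynomial prescribed by $\zeta$. Let $\mathcal B^\zeta$ be the completed tensor product of the local lifting rings at $T$. Applying \eqref{GW} modulo $t^a$ and letting $a\to\infty$, we find that $\mathcal R^\zeta$ is generated over $\mathcal B^\zeta$ by $g=|Q|-dn(n-1)/2$ elements.

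Since $r_x\otimes K$ is absolutely irreducible, the pseudocharacter over $\hat\T_Q^\zeta$ is the trace of a polarized deformation \cite{Che}. It satisfies the local conditions by \S\ref{ident}. As $\T_Q^\zeta$ is generated by traces, we obtain surjections
\begin{equation}\label{surj}
\mathcal B^\zeta[[x_1,\dots,x_g]]\twoheadrightarrow\mathcal R^\zeta\twoheadrightarrow\hat\T_Q^\zeta[[y_1,\dots,y_{n^2|T|}]].
\end{equation}
The modules $M_Q^\zeta/\varpi$ do not depend on $\zeta$. So $x$ is a point of both Hecke algebras, and we can choose the maps \eqref{surj} to agree on reduced special fibres.

We describe $\mathcal B^\zeta$. The factors at $p$ are formally smooth. At $v\in R$ we have $q_v=1$ in $K$, so a lift decomposes according to the Frobenius eigenspaces of $r_x$. Up to unramified twist, each summand is a lift of a trivial representation. The lifting rings of trivial representations are described in \cite[\S3]{Tay}, and their products in \cite[Lemma 3.3]{BLGHT}. These descriptions hold for every $\cO$. They persist over $\cO'$, as one sees on normalizations, because $\cO\to\cO'$ is regular and $\F$ is algebraically closed in $K$. We conclude the following.
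\begin{itemize}
\item Every component of $\mathcal B^\zeta$ has characteristic $0$ and dimension $1+n^2|T|+dn(n-1)/2$.
\item For $\zeta\ne1$, the components correspond to the ways of distributing the characters among the eigenspaces. Each one contains the whole special fibre.
\item For $\zeta=1$, each generic point of the special fibre lies on a unique component.
\end{itemize}

Both ends of \eqref{surj} are thus equidimensional of dimension $1+n^2|T|+|Q|$. So the spectrum of the right side is a non-empty union of components of the left side. For $\zeta\ne1$ it contains the whole special fibre. The same then holds for $\zeta=1$, so in that case it contains every component. Hence the second map in \eqref{surj} has nilpotent kernel when $\zeta=1$.

The representation $r$ gives a map $\mathcal R^1\to\hat A$, and so a map $\T_Q^1\to\hat A^{\rm red}$ that respects traces. The domain $A$ embeds in $\hat A^{\rm red}$ by flatness. Therefore $r$ is automorphic.
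\end{proof}

\section{Raising the level of an endoscopic form}\label{s7}

\begin{lemma}\label{sigma}
There is an admissible field $F_1$, abelian over $\Q$, with the following properties. The places above $p$ split in $F_1/F_1^+$. The local degrees of $F_1/F$ at $S$ are $1$ or $p$. There is an everywhere unramified polarized cusp form on $\GL_2(\A_{F_1})$ whose Galois representation $\sigma$ lifts $\psi\oplus1$ and has Hodge--Tate weights $0,w$.
\end{lemma}

\begin{proof}
Let $\delta$ be trivial if $w$ is odd, and the character of $K_0$ if $w$ is even. Let $D$ be its conductor, and let $\mathcal E$ be the Eisenstein series of weight $w+1$ with eigenvalues $1+\delta(q)q^w$. It is $p$-integral by (P1). Choose a prime $\ell\equiv1\pmod{pD}$ outside $S$. All constant terms of $\mathcal E(z)-\mathcal E(\ell z)$ vanish modulo $p$.

By the lemmas of Deligne--Serre and Carayol \cite{Car}, there is a congruent cuspidal eigenform of level $D\ell$ and character $\delta\epsilon$, where $\epsilon$ has order $p$ and conductor $\ell$. Its level is the conductor of its character, so inertia away from $p$ acts by $1\oplus(\delta\epsilon)^{-1}$. It has no CM, since $\psi^2\ne1$.

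Let $F_1$ be the compositum of $F$, the field cut out by $\epsilon$, and a real quadratic field in which $p$ is inert and the primes of $S$ split. Take the base change to $F_1$.
\end{proof}

In this section $L=F_1$. The vanishing statements (P2) at $S$ still hold, as the local degrees are powers of $p$. Let $a_v$ be the conductor exponent of $\rho$ at $v\in S$. Write $M_Q,\T_Q$ for level (i), and $M_Q^v,\T_Q^v$ for level (ii) at $v\in N$. We regard all these as modules over $P_Q$. Let $R_Q^\rho$ be the deformation ring of $\rb$, unramified at $N$. The rule $\rho'\mapsto\rho'\oplus\sigma$ gives a surjection $P_Q\to R_Q^\rho$.

\begin{lemma}\label{red}
Every point of $\T_Q^v$ that is not absolutely irreducible comes from a point of $R_Q^\rho$.
\end{lemma}

\begin{proof}
By conjugate self-duality, the semisimple representation at such a point is $\rho'\oplus\sigma'$, where $\rho'$ lifts $\rb$ and $\sigma'$ lifts $\psi\oplus1$. By \S\ref{ident}, both summands are Fontaine--Laffaille and unramified at $N$, and $\sigma'$ is unramified at $Q$. So $\rho'$ is a point of $R_Q^\rho$. We must show that $\tr\sigma'$ is constant.

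Fontaine--Laffaille characters over $\F[[t]]$ that are unramified at $Q$ are constant, as in the proof of Proposition \ref{target}. So we may suppose that $\sigma'$ is absolutely irreducible. At $p$ there is no non-split Fontaine--Laffaille extension of $1$ by $\psi$. Hence $\sigma'$ is ordinary, with constant inertial characters, and $\det\sigma'=\psi$.

By \S\ref{ident}, $\sigma'$ is polarized. It therefore extends to a totally odd representation of $G_{F_1^+}$. After a quadratic twist, its reduction is $1\oplus\bar\eta$ with $\bar\eta=\omega^{-w}\delta$.

We now use Pan's finiteness theorem \cite[Theorem 5.1.2]{Pan}. It concerns an abelian totally real field unramified at $p$, and a totally odd character $\bar\eta$ that extends to $G_\Q$ and is non-trivial at each place above $p$. It states that the ring of ordinary pseudodeformations of $1+\bar\eta$, with fixed de Rham determinant and fixed finite ramification set, is finite over the Iwasawa algebra of weights. The weight of $\sigma'$ is constant, so its trace is constant.
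\end{proof}

\begin{proposition}\label{raise}
There is a constant $C$, independent of $N$ and $Q$, with the following property. Suppose that $|N|>C$ and that $Q$ detects $\ad\rb$ over $F_1$. Then for some $v\in N$, the ring $\T_Q^v$ has a large point satisfying the Ramakrishna condition at every place of $N$.
\end{proposition}

\begin{proof}
\emph{Step 1: the endoscopic component.} The dual Selmer group of $\ad\rb$ is zero, even with no condition at $N$. By \eqref{GW} and (P2), $R_Q^\rho$ is a power series ring over $\cO$ in $|Q|$ variables. The $u_v$ for $v\in N$ can be taken among the variables.

Carry out the construction of Section \ref{s5} in rank $m$, for $\rb$ at level (i). The resulting Hecke algebra is non-zero because $\rho$ is automorphic. It is a quotient of $R_Q^\rho$ of dimension $|Q|+1$, so it equals $R_Q^\rho$. By (A2), adding $\sigma$ to any of the rank $m$ forms gives a form on $G$. Hence $\Spec R_Q^\rho$ is a component of $\Spec\T_Q$.

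\emph{Step 2: the choice of $v$.} By (A2) and the theory of new vectors, $\rho\oplus\sigma$ occurs in $M_\emptyset[1/p]$ with multiplicity one. Choose $h\in\T_\emptyset$ whose value at $\rho\oplus\sigma$ is a simple root of its characteristic polynomial on $M_\emptyset$. Let $C$ be the $\varpi$-adic valuation of the derivative at this root.

Lift $h$ to $\T_Q$, and let $\Phi\in\cS_Q[X]$ be its characteristic polynomial on $M_Q$. The image of $\Phi'(h)$ in the factorial ring $R_Q^\rho$ has valuation $C$ at $\rho$. So it is divisible by at most $C$ of the primes $u_v$. Choose $v\in N$ such that $u_v$ does not divide it. Let $\fd\subset P_Q$ be the preimage of the ideal $(u_v)$ of $R_Q^\rho$.

The algebra $\cS_Q[X]/(\Phi)$ is \'etale over $\cS_Q$ at the prime below $\fd$. Its local ring there is a discrete valuation ring, over which the localization of $M_Q$ is free of rank one. It follows that $M_{Q,\fd}$ is free of rank one over $(R_Q^\rho)_{(u_v)}$. In particular
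\begin{equation}\label{one}
\operatorname{length}\,(M_Q/u_vM_Q)_\fd=1 .
\end{equation}

\emph{Step 3: parity.} We claim that $u_v$ vanishes on a component of $\T_Q^v$. Let $s:M_Q\to M_Q^v$ be inclusion followed by projection to the part where $U_v\equiv\bar b$. Let $s^\dagger$ be its adjoint for the pairings of Lemma \ref{dual}. Then $s^\dagger$ is the double coset operator $[\GL_n(\cO_{L_v})\eta_vK_0(v)]$, which is a unit multiple of $\operatorname{Tr}\circ U_v$.

Exactly one factor in \eqref{mac} is a non-unit, and it is a unit multiple of $u_v$. Hence
\[
s^\dagger s=\mathrm{unit}\cdot u_v,\qquad ss^\dagger=\mathrm{unit}\cdot u_v .
\]
These identities are checked on eigenforms before patching. On forms ramified at $v$, both sides of the second identity are zero.

Suppose that the claim fails. Then $u_v$ is injective on $M_Q^v$, which is free over $\cS_Q$. So $s$ and $s^\dagger$ are injective at $\fd$. Complete at the height one prime of $\cS_Q$ below $\fd$. The $\fd$-parts of the two modules are then self-dual lattices over a discrete valuation ring, and $s^\dagger$ is the transpose of $s$. So the two cokernels have the same length. The cokernel of $s^\dagger s$ then has even length, contradicting \eqref{one}.

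\emph{Step 4: a large point.} Take a component of $\T_Q^v$ on which $u_v=0$. Cut it by $\varpi$ and by the $|N|-1$ functions $u_{v'}$ with $v'\ne v$. The result has dimension at least $|Q|-|N|+1$. By Lemma \ref{red}, its reducible points lie in $\Spec R_Q^\rho/(\varpi,u_{v'}:v'\in N)$, which has dimension $|Q|-|N|$. So it has an absolutely irreducible point. Some $z_{v'}$ differs from $1$ there, because $\T_Q^v$ is finite over $\cS_Q$. Condition \eqref{link} holds by \S\ref{ident}.
\end{proof}

\section{Proof of the criterion}\label{s8}

\subsection{Choices}
Take $F_1$ as in Lemma \ref{sigma} and $C$ as in Proposition \ref{raise}. Working over $F_1^+$, put
\[
C_1=h^1(G_{F_1^+,\Sigma},\ad\bar r_0(1))+\sum_{v\in S}h^2(F^+_{1,v},\ad\bar r_0),\qquad
C_2=\sum_{v\in\Sigma}h^0(F^+_{1,v},\fg_+\oplus\fg_-).
\]
We make three choices, in order.

First, choose a set $N$ of Ramakrishna places of $F^+$ that split completely in $F_1$, with more than $C+C_1+C_2+1$ places of each type. Over $F_1$, let $N$ denote a set consisting of one place above each.

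Second, choose an admissible $F'\supset F_1$ with the following properties at the set $R$ of all its places above $S\cup N$.
\begin{itemize}
\item $\bar r_0$ is trivial and $q_v\equiv1\pmod p$.
\item Every representation of $G_F$ or $G_{F_1}$ over a domain, with semisimplified reduction $\bar r_0$, becomes unipotent on inertia.
\item Every such representation over $\F[[t]]$ becomes unramified, with semisimple Frobenius.
\end{itemize}
These are local requirements, so they can be met by \cite[Lemma 4.1.2]{CHT}. Indeed, the eigenvalues of inertia are roots of unity of bounded order. Once inertia is unipotent, a tame extension of ramification degree $p$ kills it in characteristic $p>n$. A further unramified extension of degree $p$ makes Frobenius semisimple.

Third, choose a large set $Q$ of Taylor--Wiles places of $F^+$ that split completely in $F'$. Let $Q_1$ and $Q'$ be the sets of all places above $Q$ in $F_1$ and $F'$. By Lemma \ref{detect} we may assume that $Q$ detects $\fp$ over $F$, and that $Q_1$ detects $\ad\rb$ over $F_1$.

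From now on a representation is called automorphic if its restriction to $\Gamma^0_{F',Q'}$ is automorphic in the sense of Section \ref{s6}. Large points remain large on restriction, by Lemma \ref{mono}. So Theorem \ref{lift} applies at every large point.

\subsection{Connectedness}

\begin{proposition}\label{conn}
Let $r$ be a polarized representation of $\Gamma^0_{F_1,Q_1}$ over $\F((t))$ with semisimplified reduction $\bar r_0$. If $r$ is Fontaine--Laffaille and satisfies the Taylor--Wiles and Ramakrishna conditions, then it is automorphic.
\end{proposition}

\begin{proof}
Let $\bar R$ be the reduction modulo $\varpi$ of the lifting ring of $\bar r_0$ with these conditions. After a finite extension of $\F((t))$, every $r$ as in the statement comes from a point of $\bar R$. Indeed, the midpoint in the building of a stable lattice and its dual is a self-dual stable lattice. Its reduction has a self-dual filtration with semisimple graded pieces. Rescaling these pieces by small fractional powers of $t$ makes the reduction equal to $\bar r_0$.

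Write $\bar R$ as in \eqref{pres}, with $e$ generators and $e'$ relations. We claim that $e'\le C_1$. Let $\phi$ be a dual Selmer class. Its component in $\ad\rb(1)$ is zero, because $Q_1$ detects $\ad\rb$. At $v\in N$, the restriction to inertia of a class in $\mathcal L_v^\perp$ is a multiple of $e_a-e_b$, whose component in $\ad\rb$ is non-zero. So $\phi$ is unramified outside $\Sigma$, and the claim follows.

Next we bound the locus of points that are not large. Let $U$ be one of the six proper non-zero subrepresentations of $\bar r_0$. The lifts having a stable direct summand that lifts $U$ form a closed subscheme $Z_U$. Its tangent vectors have trivial image in $H^1(\Gamma^0,\Hom(U,\bar r_0/U))$. This module contains one of the two $\Gamma^0$-summands of $\fg_+$ or of $\fg_-$. By Shapiro's lemma,
\[
\dim Z_U\le e-\min_\pm h^1_{\mathcal L}(\fg_\pm).
\]
Apply \eqref{GW} to the classes in $\fg_\pm$ that are trivial at $\Sigma$, unramified at $Q_1$, and in $\mathcal L_v$ at $N$. A place of type $\pm$ contributes $1$, and a place of the other type contributes $0$. Hence $h^1_{\mathcal L}(\fg_\pm)\ge C_1+2$, and so $\dim Z_U\le e-e'-2$.

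The locus where all $z_v=1$ has dimension independent of $Q$. By \eqref{pres} it satisfies the same bound when $|Q|$ is large. Let $Z$ be the union of this locus and the $Z_U$. All points outside $Z$ are large.

Every component of $\Spec\bar R$ has dimension at least $e-e'$. By Grothendieck's connectedness theorem \cite[Chapter 19]{BS}, any two components are joined by a chain of components whose consecutive intersections have dimension at least $e-e'-1$. Each such intersection therefore contains a large point. By Theorem \ref{lift}, if one large point of $\bar R$ is automorphic, then every component is automorphic.

Proposition \ref{raise} supplies a large point of $\T_{Q_1}^v$ satisfying the local conditions. It is polarized by \S\ref{ident}, so it gives a point of $\bar R$. Solvable base change and (A2), applied before patching, give a map $\T_{Q'}^1\to\T_{Q_1}^v$ that respects traces. So this point is automorphic.
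\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem \ref{crit}]
Take $A_\kappa$ and its large point $x$ from Proposition \ref{target}. The representation at $x$ is unramified at $N$ and has $u_v=0$ there. So its restriction to $F_1$ satisfies the Ramakrishna conditions, and it is automorphic by Proposition \ref{conn}. By Theorem \ref{lift}, the representation over $A_\kappa$ is automorphic.

Let $B\subset A_\kappa$ be the closed subring generated by the traces of $\Gamma^0_{F,Q}$. Deformations of an absolutely irreducible representation are determined by their traces. So $\hat B\to\hat A_\kappa$ is surjective at $x$, and $\dim B\ge|Q|+1$.

On the other hand, $B$ is finite over $\cS_Q$. To see this, consider a point of $B/(\varpi,\fa)$. Its restriction to $F'$ factors through the finite ring $\T_\emptyset^1/\varpi$. All its eigenvalues are therefore algebraic over $\F$, and the point is constant. So $B/(\varpi,\fa)$ is Artinian.

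Thus $\cS_Q\to B$ is finite and injective, and there is a homomorphism $B\to\bar\Z_p$ that kills $\fa$. It gives a semisimple conjugate self-dual representation $r$ lifting $\bar r_0$. By \eqref{TW}, $r$ is unramified at $Q$, so it is a representation of $G_{F,\Sigma}$. Its restriction to $G_{F'}$ comes from $\T_\emptyset^1$, that is, from a classical automorphic form. In particular $r$ is crystalline with Hodge--Tate weights $\mathbf h$.

Suppose that $r$ is irreducible. Its residual constituents remain irreducible and distinct over $F'$, so $r|_{G_{F'}}$ is irreducible. By solvable descent \cite[Lemma 2.2.2]{BLGGT}, $r$ comes from a cusp form on $\GL_n(\A_F)$ unramified outside $S$. This contradicts (P4).

Otherwise $r=\rho'\oplus\sigma'$, where $\sigma'$ lifts $\psi\oplus1$. If $\sigma'$ is a sum of characters, one of them has Hodge--Tate weight $0$ at all places above $p$, and so has finite order. As $w\ge3$, this violates the Jacquet--Shalika bound for the generic unitary representation $\Pi$ over $F'$.

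If $\sigma'$ is irreducible, Ribet's lemma \cite{Rib76} gives a non-split extension of $1$ by $\psi$ that is unramified outside $\Sigma$ and Fontaine--Laffaille at $p$. It splits at $p$. It also splits at $S$, because $H^1(F_v,\psi)=0$ by (P2). So $\Sh^1(F,\psi)\ne0$, which contradicts (P3) by Poitou--Tate duality.

Hence the class $\kappa$ does not exist. This proves Theorem \ref{crit}, and with it Theorem \ref{main}.
\end{proof}

\section{Symmetric powers of modular forms}\label{s9}

Let $f$ be a newform of weight $k\ge2$, of any level and character, without complex multiplication. Let $\rho_{f,\lambda}$ be its Galois representation, normalized to have Hodge--Tate weights $0$ and $k-1$.

\begin{theorem}\label{sym}
Let $F$ be an abelian number field, and let $a\ge1$ and $j$ be integers. Suppose that
\[
a(k-1)+2j\ge\max(a+1,3)\qquad\text{and}\qquad -j\notin\{0,\,k-1,\,\dots,\,a(k-1)\}.
\]
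Both conditions hold for every $j\ge1$. Put $\rho=(\Sym^a\rho_{f,\lambda})(-j)$. Then for all but finitely many $\lambda$, the following assertions hold.
\begin{enumerate}[(a)]
\item $H^2(G_{F,\Sigma},\rho^*)=0$, and the weak Leopoldt conjecture holds for $\rho^*$.
\item $\mathcal R_{p^\infty}(\mathbf A(\rho)/F_\cyc)=0$, and so $\mu^{\rm fn}(\rho)=0$.
\item If $j\ge1$, the Bloch--Kato Selmer group $H^1_f(F,\mathbf A(\rho))$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
By Newton and Thorne \cite{NT21}, $\rho$ belongs to the compatible system of a cusp form on $\GL_{a+1}(\A_\Q)$. Its weight is $w=a(k-1)+2j$, and the hypotheses of Theorem \ref{main} hold.

Enlarge $F$ so that the character of $f$ and those of its inner twists are trivial on $G_F$. By \cite[Theorem 3.1]{Rib85}, for almost all $\lambda$ there is a subfield $\F'\subset\F$ such that
\[
(\rb_{f,\lambda},\omega)(G_F)=\{(g,q)\in\GL_2(\F')\times\F_p^\times:\det g=q^{1-k}\}.
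\]
This gives (G1). At a prime where $f$ is a twist of the Steinberg representation, the monodromy is non-zero modulo $\lambda$ for almost all $\lambda$. This follows from level lowering and the finiteness of the set of congruence primes; see \cite[\S5]{Wes}. At the other primes the monodromy is zero. This gives (G2), and (a) and (b) follow.

If $j\ge1$, all Hodge--Tate weights of $\rho$ are positive and $\rho$ has no local invariants. So $H^1_f(F_v,\rho[1/p])=0$ at every finite place. The Bloch--Kato Selmer group is then $\Sh^1(F,\mathbf A(\rho))$, which is dual to a subgroup of $H^2(G_{F,\Sigma},\rho^*)$.
\end{proof}

\begin{example}
Let $E/\Q$ be an elliptic curve without complex multiplication, and fix $a\ge1$ and $j\ge1$. For all but finitely many $p$,
\[
H^2\big(G_{F,\Sigma},\Sym^aT_pE\,(j+1)\big)=0,
\]
and the fine Selmer group of $\Sym^aT_pE\,(-a-j)$ over $F_\cyc$ is zero. There is no condition on the rank of $E$, on its conductor, or on whether $p$ is ordinary.
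\end{example}

\begin{example}
Take $a=2$, and enlarge $F$ to trivialize the character of $f$. Theorem \ref{sym} gives $\mu^{\rm fn}\big(\ad^0\rho_{f,\lambda}(-i)\big)=0$ for almost all $\lambda$, for each $i\ge2$ with $i\ne k-1$. The twists of the adjoint treated in \cite{DRS} are $i=-1$ and, for elliptic curves, $i=0$.
\end{example}

\end{document}
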